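\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf C}
\def\N{\mathbf N}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\m{\mathfrak m}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\f{\phi}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\t{\tau}
\def\w{\omega}
\def\z{\zeta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\title{The semigroup of a quasi-ordinary singularity: sharp finite determinacy, and invariance in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
The semigroup $\Gamma$ of an irreducible quasi-ordinary hypersurface singularity is known to depend only on its analytic algebra $R$. We prove that it depends only on an Artinian quotient $R/\m^{\k+1}$. Every quasi-ordinary hypersurface of the same dimension with this quotient is irreducible and has the same normalized characteristic exponents. The integer $\k$ is explicit, and it is optimal for every $\Gamma$. We also prove the analytical invariance of the semigroup for irreducible quasi-ordinary germs of any codimension which satisfy Serre's condition $S_2$. Examples show that $S_2$ cannot be omitted, and that finite determinacy fails already for complete intersections of codimension two.
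\end{quote}

\section*{Introduction}

A germ is {\it quasi-ordinary} when it is a finite cover of a smooth germ, branched only along a divisor with normal crossings. An irreducible quasi-ordinary hypersurface $(S,0)$ of dimension $d$ is parametrized by a fractional power series. This series has {\it characteristic exponents} $\l_1<\dots<\l_g$ in $\Q^d$, from which Kiyek and Micus \cite{KM} and Gonz\'alez P\'erez \cite{GP} built a semigroup $\Gamma$ of rank $d$. A priori all these data depend on the projection.

Lipman and Gau showed that the normalized exponents classify the embedded topological type (see \cite{Li}, \cite{Gau}). Gonz\'alez P\'erez and Gonzalez-Sprinberg \cite{GPGS} gave an algebraic proof that $\Gamma$ is an analytical invariant. They identified $\C[\Gamma]$ with the graded ring $\gr_D(S,0)$ of the valuation along any exceptional component $D$ of the normalized blow-up of the closed point of the normalization. Other proofs of the invariance of the exponents are due to Popescu-Pampu \cite{PP} and, by means of Poincar\'e series, to Gonz\'alez P\'erez and Hernando \cite{GPH}. For surfaces, Cobo and Mourtada recover them from the tower of jet schemes \cite{CM}.

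These works concern hypersurfaces, and their invariants are attached to the whole germ. For a plane branch much less is needed. Its topological type is determined by a jet of its equation, of order the integral part of the largest polar quotient (see \cite{KL}, \cite{Te}, \cite{Pl}). In higher dimension the singularity is usually not isolated, so the general theorems of finite determinacy do not apply. Moreover, two equations with a common jet may be quasi-ordinary with respect to different coordinates.

We strengthen the invariance theorem of \cite{GPGS} in two directions.

\begin{itemize}
\item
For hypersurfaces, an isomorphism of infinitesimal neighborhoods suffices, and we find the exact order required (Theorem \ref{main}). For $\b\in\Gamma$, let $o(\b)$ be the largest order of an ambient function whose restriction to $S$ is $X^\b$ times a unit. The order is
\[
\k=\max\{\,o(\b) : 0\le j<g,\ \b\in\Gamma_j,\ \pi_j\le\b\le\pi_{j+1}\,\}.
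\]
Here $\Gamma_j$ is the semigroup given by the first $j$ exponents, $\pi_0=0$, and $\pi_1,\dots,\pi_g$ are the vector analogues of the polar quotients. For every sequence of normalized exponents the statement is false with $\k-1$ in place of $\k$. When $d=1$ we recover the classical bound.

\item
In arbitrary codimension, let $\Gamma$ be the semigroup of the dominating exponents of the functions on an irreducible quasi-ordinary germ. We prove that it is an analytical invariant whenever the germ satisfies $S_2$, in particular for all Cohen--Macaulay germs (Theorem \ref{codim}). This is false without $S_2$. The method of \cite{GPGS} is not available here: we construct a quasi-ordinary complete intersection surface in $\C^4$ whose graded ring $\gr_D$ is not toric. The same construction shows that the first result does not extend to codimension two.
\end{itemize}

Several tools are adapted from earlier work. They are the expansions in semi-roots \cite{GP}, the approximate roots of Abhyankar and Moh \cite{AM}, the substitutions of Kuo and Lu (see \cite{KL}, and \cite{GG} in the quasi-ordinary case), Hironaka's characteristic polyhedron \cite{Hi}, and the canonical smooth cover of the normalization used in \cite{PP}.

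\section{Background on quasi-ordinary singularities}

All germs are algebroid over $\C$, and $\N=\Z_{\ge0}$. A vector $\b\in\Q^d$ has coordinates $\b^{(i)}$, with sum $|\b|$, and $\supp\b=\{i:\b^{(i)}\ne0\}$. The order $\le$ is coordinatewise, and $<$ means $\le$ and $\ne$. The sign $\sim$ means equality up to a nonzero constant factor.

A {\it fractional series} in $X=(X_1,\dots,X_d)$ is an element of some ring $\C[[X^{1/h}]]$. It has {\it dominating exponent} $\b$ if it is $X^\b$ times a unit. We also use fractional series with coefficients in $\C[T]$. In an expression $X^\b(A(T)+\cdots)$ the dots stand for terms whose exponent in $X$ is $>0$.

Let $R$ be the analytic algebra of an irreducible germ. A {\it quasi-ordinary projection} is a finite inclusion $\C[[X]]\subset R$ which is \'etale outside $X_1\cdots X_d=0$. By the Jung--Abhyankar theorem \cite{Ab} and Galois theory, the normalization of $R$ is then $\bar R=\C[[M\cap\Q_{\ge0}^d]]$ for a lattice $M\supset\Z^d$. The {\it semigroup} of the projection is
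\[
\Gamma=\{\b:\ \text{some element of $R$ has dominating exponent }\b\}.
\]
It is stable under translation by $\N^d$, hence finitely generated by Dickson's lemma.

A {\it quasi-ordinary hypersurface} is a germ defined, in suitable coordinates, by a {\it quasi-ordinary polynomial}: a Weierstrass polynomial $f\in\C[[X]][Y]$ whose discriminant has a dominating exponent. Its roots are fractional series, called {\it branches}. The difference of two roots has a dominating exponent, their {\it contact}. The contacts of one root with the others are totally ordered.

We recall the following facts from \cite{Li} and \cite{GP}. Let $f$ be irreducible, with a root $\z$. The contacts of $\z$ with its conjugates are the characteristic exponents $\l_1<\dots<\l_g$. Put
\[
M_j=\Z^d+\Z\l_1+\dots+\Z\l_j,\qquad n_j=[M_j:M_{j-1}]\ge2,\qquad e_j=n_{j+1}\cdots n_g .
\]
Then $\deg f=e_0$, and $e_{j-1}-e_j$ conjugates have contact $\l_j$ with $\z$. Every exponent of $\z$ lies in $M_g$, and it lies in $M_j$ unless it is $\ge\l_{j+1}$. Put
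\[
\g_1=\l_1,\qquad \g_{j+1}=n_j\g_j+\l_{j+1}-\l_j,\qquad \Gamma_j=\N^d+\N\g_1+\dots+\N\g_j .
\]
The class of $\g_j$ generates $M_j/M_{j-1}$, we have $n_j\g_j\in\Gamma_{j-1}$, and $\Gamma=\Gamma_g$. We set
\[
\pi_0=0,\qquad \pi_j=e_{j-1}\g_j\in\Gamma_{j-1}\quad(1\le j\le g).
\]

We call $\z$ {\it normalized} if it has dominating exponent $\l_1$, and if $\l_1$ has at least two nonzero coordinates when $|\l_1|<1$. Every singular irreducible quasi-ordinary hypersurface has a normalized branch (see Lipman's appendix to \cite{Gau}). Sequences of exponents are always compared up to a permutation of the coordinates. The normalized exponents are analytical invariants, and they determine and are determined by the isomorphism class of $\Gamma$ (see \cite{GP}, \cite{GPGS}, \cite{PP}).

\begin{lemma}\label{subst}
Let $1\le j\le g$, and let $\l>\l_j$ be a rational vector, with $\l\le\l_{j+1}$ if $j<g$. Put $\g=n_j\g_j+\l-\l_j$. Let $F$ be a monic polynomial whose roots, counted with multiplicity, are $e$ series $\z+X^\l(\a_l+\cdots)$ together with, for each $i\le j$, exactly $e(n_i-1)n_{i+1}\cdots n_j$ series having contact $\l_i$ with $\z$. Then
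\[
F(X,\z+TX^\l)\sim X^{e\g}\Big(\prod_{l=1}^e(T-\a_l)+\cdots\Big).
\]
\end{lemma}
{\em Proof}. Multiply the linear factors of $F$, and use the identity $\sum_{i\le j}(n_i-1)n_{i+1}\cdots n_j\l_i=n_j\g_j-\l_j$, which follows by induction on $j$. $\Box$

\medskip
The terms of $\z$ which are not divisible by $X^\l$ form a branch with exponents $\l_1,\dots,\l_j$. Let $p_\l$ be its minimal polynomial, and let $\a$ be the coefficient of $X^\l$ in $\z$. The lemma gives
\begin{equation}\label{semi}
p_\l(X,\z+TX^\l)\sim X^\g(T+\a+\cdots).
\end{equation}
For $\l=\l_{j+1}$ we have $\a\ne0$, and $p_j:=p_\l$ is the $j$-th {\it semi-root}. In this case the lemma also gives
\begin{equation}\label{full}
f(X,\z+TX^{\l_{j+1}})\sim X^{\pi_{j+1}}\big(((T+\a)^{n_{j+1}}-\a^{n_{j+1}})^{e_{j+1}}+\cdots\big).
\end{equation}

Put $P=\C[[X,Y]]$. For $w\in\R^d_{>0}$, let $\mu_{w,\l}(\f)$ be the least weight $\langle w,\b\rangle$ of an exponent $\b$ of $\f(X,\z+TX^\l)$. This defines a valuation of $P$. We identify the initial form of $\f$ with the sum of the terms of least weight of that series. Replacing $T$ by $TX^{\tilde\l-\l}$ shows the following:
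\begin{itemize}
\item[$(*)$] if the $\mu_{w,\l}$-initial form of $\f$ does not vanish at $T=0$, then its value at $T=0$ is the $\mu_{w,\tilde\l}$-initial form of $\f$, for every $\tilde\l>\l$.
\end{itemize}

\section{Expansions adapted to the maximal ideal}

We denote by $\m$ the maximal ideal of $P$, by $\ord$ the $\m$-adic order, and by $\ini\f$ the form of lowest degree of $\f$. Let $\z$ be a normalized branch with leading term $\a X^{\l_1}$. Put
\[
a=n_1\l_1,\qquad B=Y^{n_1}-\a^{n_1}X^a,\qquad H=\ini B,\qquad m_j=\min(n_1,|a|)\,n_2\cdots n_j .
\]
The binomial $B$ is irreducible, of order $m_1\ge2$. A {\it key of level} $j\ge1$ is a series $q\in P$ with $\ini q=H^{n_2\cdots n_j}$; its order is $m_j$. The polynomial $p_\l$ in (\ref{semi}) is such a key. Indeed its Newton polyhedron has only one compact edge, which carries $B^{n_2\cdots n_j}$. Likewise $f$ is a key of level $g$.

A monomial $X^bY^c$ is {\it reduced} if it is not divisible by $Y^{n_1}$ when $|\l_1|\ge1$, or not divisible by $X^a$ when $|\l_1|<1$. The reduced monomials form a basis of $\C[X,Y]/(B)=\C[\Gamma_1]$. Hence every $\b\in\Gamma_j$, $j\ge1$, can be written uniquely as
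\[
\b=b+c\g_1+c_1\g_2+\dots+c_{j-1}\g_j,\qquad X^bY^c\text{ reduced},\quad 0\le c_i<n_{i+1}.
\]
Given keys $q_1,\dots,q_{j-1}$ of levels $1,\dots,j-1$, we put
\[
N_\b=X^bY^cq_1^{c_1}\cdots q_{j-1}^{c_{j-1}},\qquad o(\b)=\ord N_\b=|b|+c+\sum c_im_i .
\]
The function $o:\Gamma\to\N$ depends only on the characteristic exponents. So does the integer
\begin{equation}\label{kappa}
\k=\max\{\,o(\b) : 0\le j<g,\ \b\in\Gamma_j,\ \pi_j\le\b\le\pi_{j+1}\,\}.
\end{equation}
Note that $\k\ge o(\pi_1)=e_1\max(n_1,|a|)\ge m_g$.

\begin{lemma}\label{exp}
{\rm(i)} If $q$ is a key of level $j$, every $\f\in P$ has a unique expansion $\f=\sum c_{\b,l}N_\b q^l$, with $\b\in\Gamma_j$, $l\in\N$ and $c_{\b,l}\in\C$. The order of $\f$ is the least order of a term of this expansion.

{\rm(ii)} The number $o(\b)$ is the largest order of a series $\f\in P$ such that $\f(X,\z)$ has dominating exponent $\b$. In particular $o(\b+\b')\ge o(\b)+o(\b')$ and $o(n_j\g_j)\ge m_j$.
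\end{lemma}
{\em Proof}. The reduced monomials form a basis of $\C[X,Y]$ over $\C[H]$. So the forms $\ini(N_\b q^l)$ are a basis of $\C[X,Y]$ over $\C$, which proves (i).

For (ii), take $j=g$, $q_i=p_i$ and $q=f$. Then $N_\b(X,\z)$ has dominating exponent $\b$. Suppose that $\f(X,\z)$ has dominating exponent $\b$. The term of least weight, for a vector $w$ with $\Q$-independent coordinates, shows that $c_{\b,0}\ne0$. Hence $\ord\f\le o(\b)$. The inequalities follow by taking products, since $o(\g_1)=1$ and $o(\g_{i+1})=m_i$. $\Box$

\medskip
We need approximate roots of series which are not Weierstrass polynomials in the given coordinates, with a control of their jets.

\begin{lemma}\label{root}
Fix keys $q_1,\dots,q_{j-1}$, an integer $e\ge2$, and $\f\in P$ with $\ini\f=H^{en_2\cdots n_j}$.

{\rm(i)} There is a unique key $q$ of level $j$ such that $\f=q^e+\sum_{l\le e-2}c_{\b,l}N_\b q^l$.

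{\rm(ii)} Let $r\ge1$, and let $q',c'_{\b,l}$ be obtained in the same way from
\[
q_i'\equiv q_i \pmod{\m^{m_i+r}},\qquad \f'\equiv\f\pmod{\m^{em_j+r}}.
\]
Then $q'\equiv q$ modulo $\m^{m_j+r}$, and $c'_{\b,l}=c_{\b,l}$ whenever $o(\b)+lm_j<em_j+r$.

{\rm(iii)} Let $\mu$ be a real valuation centered at $\m$, such that the forms $\ini_\mu N_\b$ are a basis of a subalgebra $\mathcal G$ of $\gr_\mu P$. Let $p$ be a key of level $j$ such that $\ini_\mu p$ is transcendental over $\mathcal G$ and $\mu(\f)\ge e\mu(p)$. Then $\mu(q)=\mu(p)$ and $\ini_\mu q\in\ini_\mu p+\mathcal G$. Moreover $\ini_\mu\f$ is the sum of the initial forms of the terms of least value in {\rm(i)}.
\end{lemma}
{\em Proof}. Start with any key $q$ of level $j$. Write its expansion of $\f$ as $\f=q^e+e\epsilon q^{e-1}+\rho$, where $\rho$ collects the terms with $l\le e-2$. All terms other than $q^e$ have order $>em_j$, so $\ord\epsilon=m_j+s$ with $s\ge1$. Modulo $\m^{em_j+s+1}$ we have $(q+\epsilon)^e\equiv q^e+e\epsilon q^{e-1}$, and substituting $q+\epsilon$ for $q$ does not change $\rho$. Thus replacing $q$ by $q+\epsilon$ increases $s$, and the process converges to a key as in (i).

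For (ii), let $s\ge1$ be the minimum of $r$ and $\ord(q'-q)-m_j$. Replacing the primed keys by the unprimed ones changes a term of order $k$ by an element of $\m^{k+s}$. Hence
\[
\f'\equiv q^e+e(q'-q)q^{e-1}+\sum_{l\le e-2}c'_{\b,l}N_\b q^l\pmod{\m^{em_j+s+1}}.
\]
If $s<r$, the lowest terms in the expansion of $(q'-q)q^{e-1}$ would occur in that of $\f$, contrary to (i). So $s=r$, and the same congruence gives the equality of the coefficients. Taking identical data and all $r$ proves the uniqueness in (i).

For (iii), start the process at $p$. As long as $\ini_\mu q\in\ini_\mu p+\mathcal G$, the forms $\ini_\mu(N_\b q^l)$ are linearly independent, so values and initial forms can be read from the expansions. Every term of $\f$ then has value $\ge e\mu(q)$, and every term $N_\b q^l$ of $\epsilon$ has value $\ge\mu(q)$. Equality forces $l=0$, because $q$ itself is not a term of $\epsilon$. The property therefore passes to $q+\epsilon$. It passes to the limit because the values of the corrections tend to infinity. $\Box$

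\section{Invariance of the semigroup}

\subsection{Hypersurfaces: determination by a finite jet}

The {\it $k$-th infinitesimal neighborhood} of a germ is the quotient of its analytic algebra by the $(k+1)$-th power of the maximal ideal.

\begin{theorem}\label{main}
Let $\l_1,\dots,\l_g\in\Q^d$, $g\ge1$, be normalized characteristic exponents, and define $\k$ by {\rm(\ref{kappa})}.

{\rm(i)} Let $S$ be an irreducible quasi-ordinary hypersurface with these exponents. Let $S'$ be any quasi-ordinary hypersurface of dimension $d$ whose $\k$-th infinitesimal neighborhood is isomorphic to that of $S$. Then $S'$ is irreducible and has the same normalized exponents. In particular the semigroups of $S$ and $S'$ are isomorphic.

{\rm(ii)} There are an irreducible quasi-ordinary hypersurface $S$ with these exponents and a quasi-ordinary hypersurface $S'$ of dimension $d$, with isomorphic $(\k-1)$-th infinitesimal neighborhoods, such that $S'$ is reducible or has a non-isomorphic semigroup.
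\end{theorem}

We prove (i) in this subsection. Let $\z$ be a normalized branch of $S$, with minimal polynomial $f\in\C[[X]][Y]$. Among the quasi-ordinary polynomials defining $S'$, choose one $f'\in\C[[X']][Y']$ of least degree. Translate $Y'$ so that its roots have sum zero, and fix a root $\z'$.

Since $\k\ge\ord f\ge2$, the given isomorphism lifts to an identification $\C[[X',Y']]=P$ with $(f)+\m^{\k+1}=(f')+\m^{\k+1}$. After multiplying $f$ by a unit we have
\begin{equation}\label{cong}
f\equiv f'\pmod{\m^{\k+1}}.
\end{equation}
The unit changes the initial forms of $f$ only by a constant.

Put $w_i=1/|\l_1|$ if $|\l_1|<1$ and $i\in\supp\l_1$, and $w_i=1$ in all other cases. Let $\w$ be the monomial valuation with $\w(X_i)=w_i$ and $\w(Y)=\langle w,\l_1\rangle$. All these weights are $\ge1$, and $\w(f)=o(\pi_1)\le\k$. Hence
\begin{equation}\label{first}
\ini_\w f'\sim B^{e_1},\qquad \ini f'\sim H^{e_1}.
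\end{equation}

\begin{proposition}\label{start}
After renumbering the variables $X'$, the following statements hold.

{\rm(i)} The roots of $f'$ have the form $X'^{\l_1}(\a_l+\cdots)$, and $\prod_l(Y'-\a_lX'^{\l_1})=B'^{e_1}$, where $B'=Y'^{n_1}-cX'^a$ with $c\ne0$.

{\rm(ii)} The valuation $\w$ is monomial in $(X',Y')$, with the same weights as in $(X,Y)$, and $\ini_\w B'\sim B$.

{\rm(iii)} If $|\l_1|\ne1$, then $\ini_\w Y'\sim Y$ and $\ini_\w X_i'\sim X_i$ for $i\in\supp\l_1$.
\end{proposition}
{\em Proof}. Let $\f$ be a factor of $f'$. By (\ref{first}) we have $\ini_\w\f\sim B^k$ for some $k$, so $\ord\f\le km_1$. The same holds for the complementary factor, which forces equality. The form $\ini\f$ contains the terms of a multiple of $H^k$ and divides $H^{e_1}$, so $\ini\f\sim H^k$. In particular, all components of $S'$ have the same reduced tangent cone.

Let $\l'$ be the least contact of $\z'$ with the other roots. Since the roots have sum zero, they are of the form $X'^{\l'}(\a_l+\cdots)$, and the $\a_l$ are not all equal. For a monic factor $\f$, put $E_\f=\prod(Y'-\a_lX'^{\l'})$, the product being over its roots. If $\f$ is irreducible, $E_\f$ is a power of $Y'$ or of an irreducible binomial.

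Suppose first that $|\l'|=1$. Then $E_{f'}=\ini f'$. By the first paragraph, it is a power of one irreducible polynomial $B'$. This is a binomial of degree $\ge2$, since the $\a_l$ are not all equal. So $|\l_1|=1$, $\w=\ord$, and $\ini B'\sim B$. The cones $B=0$ and $B'=0$ are isomorphic, and the invariance recalled in Section 1 gives $\l'=\l_1$ after renumbering. This settles the case.

Suppose from now on that $|\l'|\ne1$. Then $|\l_1|\ne1$, since some component of $S'$ has a union of hyperplanes as tangent cone.

We claim that $\l'$ has at least two nonzero coordinates if $|\l'|<1$; this is a form of Lipman's inversion lemma. Assume that $\supp\l'=\{1\}$. Then every component has reduced tangent cone $X_1'=0$. A root $\xi$ of $f'$ is either a series $\psi\in\C[[X']]$, or such a series plus $X'^{\l''}$ times a unit, where $\l''$ is its first characteristic exponent. The tangent cone forces the second case, with $\l''=(s,0,\dots,0)$ and $0<s<1$. As $X'^{\l'}$ divides $\xi$, the variable $X_1'$ divides $\psi$. Thus $\xi$ is $X_1'^s$ times a unit. It follows that
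\[
\frac{\partial f'}{\partial X_1'}(X',\xi)=-\frac{\partial f'}{\partial Y'}(X',\xi)\,\frac{\partial\xi}{\partial X_1'}
\]
has a dominating exponent. The projection $(Y',X_2',\dots,X_d')$ is therefore quasi-ordinary. Its degree is the sum of the numbers $s$ over all roots, which is less than $\deg f'$. This contradiction proves the claim.

Take $\f=f'$ if $|\l'|>1$. If $|\l'|<1$, take for $\f$ an irreducible factor whose $\a_l$ are nonzero. Let $z=(z_i)$ be the unprimed variables dividing $H$, and let $u$ be the other ones. Define $z',u'$ in the same way from $\ini\f$, which is a monomial in the primed variables. By unique factorization we may order and scale them so that $z'\equiv z$ modulo $\m^2$. There is only one variable $z_i$ exactly when $|\l_1|>1$, and also exactly when $|\l'|>1$.

For $s\ge1$, let $\w_s$ be the monomial valuation giving weight $s$ to $z$ and weight $1$ to $u$. Put $\d=\max(|\l_1|,|\l_1|^{-1})$, so that $\w=\w_\d$. Define $\w_s'$ and $\d'$ in the same way. Since weights are affine in $s$, the first paragraph gives $\ini_{\w_s}\f\sim H^k$ for $1\le s<\d$. The $\w_s'$-initial form of $\f$ is the corresponding monomial in $z'$ for $1\le s<\d'$, and it is $E_\f$ for $s=\d'$.

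Let $t\le\infty$ be the supremum of the integers with $(z)+\m^t=(z')+\m^t$. For $s\le t$, evaluating each valuation on the other coordinates shows that $\w_s=\w_s'$. If $t$ is finite, then $\ini_{\w_t}z_i'=z_i+\eta_i(u)$, where the forms $\eta_i$ are not all zero. If we had $t<\min(\d,\d')$, we would get $H(z+\eta)\sim H(z)$, which is impossible. So $\w_s=\w_s'$ at $s=\min(\d,\d')$.

If $\d<\d'$, then $B^k$ is a monomial in the initial forms of the $z_i'$. This is impossible, because $B$ is irreducible of order $\ge2$. If $\d'<\d$, then $E_\f$ is a monomial in the initial forms of the $z_i$. When $|\l'|<1$, this is impossible for the same reason, by the claim. When $|\l'|>1$, it would make all the $\a_l$ equal.

Hence $\d=\d'$ and $\w=\w'_{\d'}$. The initial form of $f'$ for this valuation is $E_{f'}$. By (\ref{first}), $E_{f'}=B'^{e_1}$ for a binomial $B'$ with $\ini_\w B'\sim B$. Write $\ini_\w z_i'=z_i+\eta_i(u)$, and note that the initial forms of the variables $u'$ are linear in $u$. The terms of degree $m_1-1\ge1$ in $z$ give $\sum\eta_i\,\partial H/\partial z_i=0$, so $\eta=0$. The two monomials of $B'$ thus correspond to those of $B$, and unique factorization finishes the proof. $\Box$

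\medskip
From now on, keys and reduced monomials are taken with respect to $(X',Y')$ and $B'$. The semi-roots of $\z$ are keys after multiplication by constants. Put $r=\k+1-m_g\ge1$. For $1\le j\le g$ consider the following conditions.

\begin{itemize}
\item[$(a_j)$] For $i\le j$, the vector $\l_i$ is the $i$-th characteristic exponent of $\z'$, and it is the contact of $\z'$ with exactly $e_{i-1}-e_i$ roots of $f'$. The other contacts of $\z'$ are $>\l_j$.

\item[$(b_j)$] We have $\ini_\w Y'\sim Y$, and $\ini_\w X_i'\sim X_i$ for $i\in\supp\l_j$.

\item[$(c_j)$] There are keys $q_i\equiv q_i'$ modulo $\m^{m_i+r}$ and constants $k_i,k_i'\ne0$, for $1\le i<j$, such that for all $\l>\l_j$
\[
\ini_{\mu_{w,\l}}q_i=k_iX^{\g_{i+1}},\qquad q_i'(X',\z'+TX'^\l)=X'^{\g_{i+1}}(k_i'+\cdots).
\]
\end{itemize}
Given $(c_j)$, let $N_\b$ and $N_\b'$, for $\b\in\Gamma_j$, be formed with the keys $q_i$ and $q_i'$ respectively. Both use reduced monomials in $(X',Y')$. For $\l>\l_j$, let $\bar N_\b$ be the $\mu_{w,\l}$-initial form of $N_\b$, and let $\bar N_\b'\sim X'^\b$ be the leading term of $N_\b'(X',\z'+TX'^\l)$.

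If $B$ does not divide $\ini_\w\f$, then the $\mu_{w,\l}$-initial form of $\f$ is the class of $\ini_\w\f$ in $\gr_\w P/(B)=\C[\Gamma_1]$. By Proposition \ref{start} and $(c_j)$, the $\bar N_\b$ therefore form a basis of $\C[\Gamma_j]$, and $\bar N_\b$ has weight $\langle w,\b\rangle$. They need not be monomials in $X$. Our last condition is:
\begin{itemize}
\item[$(d_j)$] The linear map $\theta:\bar N_\b\mapsto\bar N_\b'$ is an isomorphism of algebras.
\end{itemize}
Proposition \ref{start} gives $(a_1)$, and it gives $(b_1)$ unless $|\l_1|=1$. Condition $(c_1)$ is empty. Condition $(d_1)$ holds because both algebras are $\C[X',Y']/(B')$.

\begin{proposition}\label{step}
Let $1\le j<g$. Assume $(a_j)$, $(c_j)$ and $(d_j)$. Assume also $(b_j)$, except in the case $j=|\l_1|=1$. Then the four conditions hold for $j+1$, after a renumbering of the variables $X'$ which fixes $\l_1,\dots,\l_j$.
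\end{proposition}
{\em Proof}. Put $e=e_j$, $n=n_{j+1}$ and $I=\supp\l_j$. Apply Lemma \ref{root} to $f$ with the keys $q_i$, and to $f'$ with the keys $q_i'$. We obtain keys $q\equiv q'$ modulo $\m^{m_j+r}$ and expansions
\[
f=q^e+\sum_{l\le e-2}c_{\b,l}N_\b q^l,\qquad f'=q'^e+\sum_{l\le e-2}c'_{\b,l}N'_\b q'^l .
\]
By (\ref{cong}), and since $em_j=m_g$, they satisfy
\begin{equation}\label{same}
c_{\b,l}=c'_{\b,l}\quad\text{if}\quad o(\b)+lm_j\le\k .
\end{equation}

{\it The expansion of $f'$.} Let $\l'$ be the least contact of $\z'$ which is $>\l_j$, and put $\g'=n_j\g_j+\l'-\l_j$. Lemma \ref{subst} gives
\[
f'(X',\z'+TX'^{\l'})=X'^{e\g'}(A(T)+\cdots).
\]
Here $A$ has degree $e$, vanishes at $0$, and has another root. Apply Lemma \ref{root}(iii) to the valuations defined by this substitution and by all weights $w'\in\R^d_{>0}$ with $\Q$-independent coordinates. For $p$ we take the polynomial (\ref{semi}) attached to $\z'$ and $\l'$. These weights are dense, and for each of them the homogeneous elements of $\C[\Gamma_j]$ are multiples of monomials. Consequently $q'(X',\z'+TX'^{\l'})$ is divisible by $X'^{\g'}$, with leading term
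\[
Q'\sim X'^{\g'}(T+\a').
\]
If $\g'\notin\Gamma_j$, then $\a'$ is the coefficient of $X'^{\l'}$ in $\z'$. Moreover,
\begin{gather}
c'_{\b,l}\ne0\ \Longrightarrow\ \b\ge(e-l)\g',\label{div}\\
X'^{e\g'}A(T)=Q'^e+\sum_{\b=(e-l)\g'}c'_{\b,l}\bar N'_\b Q'^l .\label{edge}
\end{gather}
The last sum is nonzero, because $A$ has two distinct roots.

{\it The expansion of $f$.} Apply Lemma \ref{root}(iii) to $\mu=\mu_{w,\l_{j+1}}$ and to the semi-root $p_j$, and put $Q=\ini_\mu q$. The coefficient of $Q^{e-1}$ in $\ini_\mu f$ is zero. Comparing with (\ref{semi}) and (\ref{full}), we get
\begin{equation}\label{binom}
Q\sim X^{\g_{j+1}}(T+\a),\qquad \ini_\mu f=(Q^n-W)^{e/n},\qquad W=(Q|_{T=0})^n\sim X^{n\g_{j+1}} .
\end{equation}
We also get
\begin{equation}\label{weight}
c_{\b,l}\ne0\ \Longrightarrow\ \langle w,\b\rangle\ge(e-l)\langle w,\g_{j+1}\rangle .
\end{equation}
Say that $\b$ {\it occurs} in $W$ if the coefficient of $\bar N_\b$ in $W$ is nonzero. In that case $c_{\b,e-n}\ne0$.

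{\it The form of $W$ when $(b_j)$ holds.} Write $\Gamma_j=\Gamma^I\times\N^{I^c}$, where $\Gamma^I$ consists of the elements supported in $I$. Let $\bar X_i',\bar Y'$ be the $\mu$-initial forms of the primed variables. By $(b_j)$ and $(c_j)$ we have $\bar N_\b\sim X^\b$ for $\b\in\Gamma^I$. Thus $\C[\Gamma_j]$ is a polynomial ring over $\C[\Gamma^I]$ in the $\bar X_i'$, $i\notin I$.

For $i\notin I$, the variable $X_i$ has the least possible weight, namely $1$. So it is a linear form $L_i$ in those of the $\bar X_1',\dots,\bar X_d',\bar Y'$ which have weight $1$. The parts of these forms involving only the variables indexed outside $I$ are linearly independent. Writing $n\g_{j+1}=(\b_0,b)\in\Gamma^I\times\N^{I^c}$, we have
\begin{equation}\label{W}
W\sim X^{\b_0}\prod_{i\notin I}L_i^{b^{(i)}} .
\end{equation}

{\it Every $\b$ occurring in $W$ satisfies $\b\ge n\g'$.} We first check that $o(\b)=o(n\g_{j+1})$. If $j=|\l_1|=1$, this holds because $o$ coincides with the weight on $\Gamma_1$. Otherwise it follows from (\ref{W}), because adding the exponent of a variable of weight $1$ increases $o$ by exactly $1$. Indeed, multiplication by such a variable preserves the reduced monomials if $|\l_1|\ne1$, and the two monomials of $B'$ have the same degree if $|\l_1|=1$. Now Lemma \ref{exp} gives
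\[
o(\b)+(e-n)m_j=o(n\g_{j+1})+(e-n)\,o(\g_{j+1})\le o(\pi_{j+1})\le\k .
\]
So $c'_{\b,e-n}\ne0$ by (\ref{same}), and (\ref{div}) gives $\b\ge n\g'$.

{\it Condition $(b_1)$ when $j=|\l_1|=1$.} Let $i\in I$. Every $\b$ occurring in $W$ has $\b^{(i)}>0$, so $\bar X_i'$ divides a power of $W$ in $\C[\Gamma_1]$. Since $W$ is a monomial in $X$, so is $\bar X_i'$, up to a constant. The same holds for $\bar Y'$, by the relation $B'=0$. These monomials have weight $1$. Hence the linear parts of $Y'$ and of the $X_i'$, $i\in I$, are proportional to unprimed variables. As $\ini B'\sim B$ and $X^a$ involves at least two variables, $(b_1)$ holds after a permutation of $I$ fixing $\l_1$. Formula (\ref{W}) is now available in all cases.

{\it We have $\g'\le\g_{j+1}$ after renumbering.} By (\ref{W}), some $\b$ occurring in $W$ has component $\b_0$ in $\Gamma^I$. This gives the inequality in the coordinates $i\in I$. Let $i\in\supp\g'\setminus I$. The prime element $\bar X_i'$ divides $W$, so it is proportional to one of the linear forms in (\ref{W}). Renumber the primed variables outside $I$ so that $\bar X_i'\sim L_i=X_i$ for all such $i$. The exact power of $\bar X_i'$ dividing $W$ is then $b^{(i)}$. Hence $n\g'^{(i)}\le b^{(i)}=n\g_{j+1}^{(i)}$.

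{\it We have $\g'=\g_{j+1}$.} Let $\b=(e-l)\g'$ belong to $\Gamma_j$. Since $n_j\g_j<\g'\le\g_{j+1}$, the element $\b+ln_j\g_j$ of $\Gamma_j$ lies between $en_j\g_j=\pi_j$ and $e\g_{j+1}=\pi_{j+1}$. By Lemma \ref{exp} and the definition of $\k$,
\[
o(\b)+lm_j\le o(\b+ln_j\g_j)\le\k .
\]
Thus $c_{\b,l}=c'_{\b,l}$ for all the indices in (\ref{edge}). One of these coefficients is nonzero, so (\ref{weight}) gives $\langle w,\g'\rangle\ge\langle w,\g_{j+1}\rangle$. Therefore $\g'=\g_{j+1}$ and $\l'=\l_{j+1}$.

{\it Conclusion.} As $\supp\g'=\supp\l_{j+1}$, the renumbering gives $(b_{j+1})$, and $W\sim\bar N_{n\g'}$. By $(d_j)$, all terms of (\ref{binom}) are then of the form $\bar N_\b Q^l$ with $\b=(e-l)\g'$. Comparing with (\ref{edge}), we obtain
\[
X'^{e\g'}A(T)=(Q'^n-\theta(W))^{e/n}.
\]
So $A$ has $n$ distinct roots, each of multiplicity $e_{j+1}$. Since $A(0)=0$, we have $(Q'|_{T=0})^n=\theta(W)\ne0$, and hence $\a'\ne0$.

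Now $\g'\notin M_j$, so $X'^{\l_{j+1}}$ occurs in $\z'$. Thus $\z'$ has a $(j+1)$-th characteristic exponent, which is $\le\l_{j+1}$. It equals $\l_{j+1}$ by the minimality of $\l'$. This proves $(a_{j+1})$.

Condition $(c_{j+1})$ holds with $q_j=q$ and $q_j'=q'$, by $(*)$. Finally, the two algebras of level $j+1$ are obtained from those of level $j$ by adjoining $Q|_{T=0}$ and $Q'|_{T=0}$. The only relations are that their $n$-th powers equal $W$ and $\theta(W)$. This proves $(d_{j+1})$. $\Box$

\medskip
{\em Proof of Theorem \ref{main}\/}(i). By the two propositions, $f'$ has degree $n_1\cdots n_g$, and it has a root whose first characteristic exponents are $\l_1,\dots,\l_g$. This root has at least $n_1\cdots n_g$ conjugates. So $f'$ is its minimal polynomial, and there is no further exponent. $\Box$

\subsection{Hypersurfaces: the order is optimal}

\begin{lemma}\label{pert}
In the situation of Lemma \ref{subst}, let $F\in\C[[X]][Y]$ and $e\ge2$. Let $W\in P$ satisfy $W(X,\z+TX^\l)\sim X^{e\g}(1+\cdots)$. For general $c\in\C$, the series $F+cW$ is a unit times a quasi-ordinary polynomial of the same degree as $F$, whose contacts are $\l_1,\dots,\l_j,\l$.
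\end{lemma}
{\em Proof}. The substitution turns $F+cW$ into $X^{e\g}(A(T)+cc_0+\cdots)$, with $\deg A=e$ and $c_0\ne0$. For general $c$, the polynomial $A+cc_0$ has simple roots $\a_1,\dots,\a_e$. Hensel's lemma gives $e$ roots $\z+X^\l(\a_l+\cdots)$ of $F+cW$. By conjugation we get $e$ such roots for each of the $n_1\cdots n_j$ roots of $p_\l$, and their contacts are the stated ones. There are no other roots, because $(F+cW)(0,Y)$ has order at most $\deg F$ for general $c$. $\Box$

\medskip
{\em Proof of Theorem \ref{main}\/}(ii). It suffices to find $S'$ which is reducible or has other normalized exponents.

If $g=1$, then $\k=\max(n_1,|a|)$. Define $S$ by $Y^{n_1}-X^a$. If $|a|\ge n_1$, define $S'$ by $Y^{n_1}-X^{(n_1+1)a}$. Otherwise define it by $Y^{n'}-X^a$, with $n'>n_1$ prime.

Let $g\ge2$. Fix a normalized branch $\z$ with the given exponents, and let $f$ be its minimal polynomial. By superadditivity, $o(\b)\le o(\pi_1)$ for $\b\in\N^d$ with $\b\le\pi_1$. Since also $\pi_j\in\Gamma_{j-1}$, the maximum (\ref{kappa}) is attained either at $\b=\pi_1$, or at some $\b\in\Gamma_j$ with $j\ge1$ and $\pi_j<\b\le\pi_{j+1}$. Let $W=N_\b\in\m^\k$ be formed with $X$, $Y$ and the semi-roots of $\z$. There are three cases.

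If $\b=\pi_1$, then $W$ is $X^{\pi_1}$ or $Y^{e_0}$. Substitute $Y=TX^{\l_1}$ in $f+cW$ and divide by $X^{\pi_1}$. At $X=0$ we get $B(1,\dots,1,T)^{e_1}$ plus $c$ or $cT^{e_0}$, which has $e_0$ simple roots for general $c$. By Hensel's lemma, $f+cW$ defines a quasi-ordinary hypersurface of degree $e_0>n_1$ whose only contact is $\l_1$. It is reducible.

If $\pi_j<\b\le\pi_{j+1}$ and $\b\ne\pi_g$, apply Lemma \ref{pert} to $F=f$, $e=e_j$ and $\l=\l_j+(\b-\pi_j)/e_j$. The hypothesis on $W$ follows from (\ref{semi}). The contacts of $f+cW$ are $\l_1,\dots,\l_j,\l$. Either there are fewer than $g$ of them, or the last one is $<\l_g$.

If $\b=\pi_g$, apply the lemma to $F=p_{g-1}^{n_g}$, with $\z$ replaced by its truncation, which is a root of $p_{g-1}$. The series $F+cW$ has contacts $\l_1,\dots,\l_g$. Here $A\sim T^{n_g}$, so its roots contain $X^{\l_g}$, and it is irreducible. It defines $S$. The series $F+cX_1W$ has last contact $\l_g+(1/n_g,0,\dots,0)$, and it defines $S'$.

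In each case the two equations are congruent modulo $\m^\k$. $\Box$

\begin{remark}\rm
If $d=1$, then $o(\b)\le\b$, with equality on $\N$. So $\k=\lfloor\pi_g\rfloor$, the integral part of the largest polar quotient. In higher dimension $\k$ is not given by $\lfloor|\pi_g|\rfloor$. For $(Y^2-X_1^3X_2^3)^2-X_1^5X_2^5Y$ we have $\pi_1=(6,6)$, $\pi_2=(\frac{13}2,\frac{13}2)$ and $\k=12$.

The irreducibility of $S$ is needed in Theorem \ref{main}. The reducible surface $Y^2=X_1^2$ is approximated to any order by the irreducible surfaces $(Y-X_1)(Y+X_1)=X_2^k$, which are quasi-ordinary.
\end{remark}

\subsection{Germs of arbitrary codimension}

A Noetherian domain satisfies $S_2$ if and only if it is the intersection of its localizations at the primes of height one. This holds for Cohen--Macaulay domains, hence for hypersurfaces and complete intersections.

\begin{theorem}\label{codim}
Let $R$ be the analytic algebra of an irreducible germ which satisfies $S_2$. The semigroups of any two quasi-ordinary projections of this germ are isomorphic.
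\end{theorem}
{\em Proof}. For the first projection, let $h_i^{-1}\Z$ be the image of $M$ under the $i$-th coordinate. Put $x_i=X_i^{1/h_i}$ and $\tilde R=\C[[x]]$. Then $\bar R=\tilde R^G$ for a finite diagonal group $G$. By the choice of the $h_i$, the extension $\bar R\subset\tilde R$ is \'etale in codimension one.

Construct $\C[[x']]$ from the second projection, inside the same algebraic closure of the fraction field $K$ of $R$. The normalization of $\tilde R$ in the compositum of the two fraction fields is \'etale over $\tilde R$ in codimension one. By purity of the branch locus it is \'etale, so it equals $\tilde R$. By symmetry, $\C[[x']]=\tilde R$. We regard both semigroups as subsets of $\N^d$, by taking exponents with respect to $x$ and $x'$. We show that they are equal for a suitable numbering.

Let $\mathfrak p_1,\dots,\mathfrak p_c$ be the primes of height one at which $R$ is not normal. Each contains some $X_l$, so the only prime of $\tilde R$ above it is $(x_l)$. The same applies to $x'$. We may thus assume that, for $i\le c$, the only prime above $\mathfrak p_i$ is $(x_i)=(x_i')$.

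The fraction field of $R/\mathfrak p_i$ contains that of $\C[[X_l:l\ne i]]$. So the fraction field of $\tilde R/(x_i)$ is a Galois extension of it, and the classes of the $x_l$, $l\ne i$, are eigenvectors of the Galois group $G_i$. For the same reason, so are the classes of the $x_l'$. All the groups $G,G_1,\dots,G_c$ therefore act on the cotangent space of $\tilde R/(x_1,\dots,x_c)$. This space has two bases of common eigenvectors, $(x_l)_{l>c}$ and $(x_l')_{l>c}$. After renumbering, $x_l$ and $x_l'$ have the same character for each of these groups.

Fix $l>c$. The quotient $\vartheta_l=x_l'/x_l$ is invariant under $G$, so it lies in $K$. We claim that it lies in $R_{\mathfrak p_i}$ for every $i\le c$. The normalization $V$ of $R_{\mathfrak p_i}$ is a discrete valuation ring, and $\vartheta_l$ is a unit of $V$. Its residue is invariant under $G_i$, hence is the residue of a unit $u$ of $R_{\mathfrak p_i}$.

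Since $X_l$ and $X_l'$ belong to $R\setminus\mathfrak p_i$, some power $\vartheta_l^h$ is a unit of $R_{\mathfrak p_i}$. So $(\vartheta_l/u)^h=1+\epsilon$ with $\epsilon\in\mathfrak p_iR_{\mathfrak p_i}$. As $\vartheta_l/u$ has residue $1$, it is the sum of the binomial series $(1+\epsilon)^{1/h}$ in the completion of $V$. The partial sums lie in $R_{\mathfrak p_i}$, and this ring contains a power of the maximal ideal of $V$. The claim follows.

Now let $\f\in R$ be $x^b$ times a unit of $\tilde R$. The element
\[
\psi=\f\prod_{l>c}\vartheta_l^{\,b^{(l)}}\in K
\]
is $x'^b$ times a unit of $\tilde R$. It lies in $\tilde R\cap K=\bar R$, hence in every normal localization of $R$. By the claim it also lies in every $R_{\mathfrak p_i}$. Condition $S_2$ gives $\psi\in R$. The first semigroup is thus contained in the second, and equality follows by symmetry. $\Box$

\begin{example}\rm
Condition $S_2$ cannot be omitted. The ring $\C+\C x^2+(x,y)^3\subset\C[[x,y]]$ has the quasi-ordinary projections $(x^3,y^3)$ and $((x+y)^3,(x-y)^3)$. The second semigroup is $\{0\}\cup\{\b\in\N^2:|\b|\ge3\}$, and the first contains $(2,0)$ in addition. Their complements in their saturation $\N^2$ have different cardinalities, so they are not isomorphic.
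\end{example}

For any irreducible quasi-ordinary germ, the valuation along an exceptional component $D$ as in the introduction is monomial on $\bar R$ (see \cite{GPGS}). So $\gr_DR$ is a submodule of the finite $\C[X]$-module $\C[M\cap\Q^d_{\ge0}]$, and it is an algebra of finite type. The next proposition shows that it need not be toric, and that Theorem \ref{codim} has no version of finite order.

\begin{proposition}
There are irreducible quasi-ordinary complete intersection surfaces in $(\C^4,0)$, with algebras $R_k$ for $1\le k\le\infty$, such that:

{\rm(i)} for finite $k$, the $(k-1)$-th infinitesimal neighborhoods of $R_k$ and $R_\infty$ are isomorphic, but their semigroups are not;

{\rm(ii)} $\gr_DR_1$ is not the algebra of an affine semigroup.
\end{proposition}
{\em Proof}. Put $s=t^k$, with $s=0$ for $k=\infty$, and $b=1+s\t+\t^2$. Divide in $\C[s][\t]$ to get $\t^7=b^2u+v$, where $\deg u=3$ and $\deg v\le3$. Then $bu=\t^5-s\t^4+(\text{terms of degree}\le3)$. Let $R_k\subset\C[[t,\t]]$ be the complete subalgebra generated by $t$ and
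\[
x=\t^{14}/b^2,\qquad y=x\t,\qquad z=x^3(bu-v/b).
\]
Since $bu+v/b=\t^7/b$, these elements satisfy the polynomial equations
\[
y^7-2x^7v(y/x)-x^4b(y/x)\,z=0,\qquad z^2+4x^6(uv)(y/x)-x^7=0 .
\]
Modulo $(t,x)$ they become $y^7$ and $z^2+cy^6$, for a constant $c$. So they define a free $\C[[t,x]]$-module of rank $14$, with basis $y^i,y^iz$ for $0\le i<7$. This module maps onto $R_k$, which has rank $14$ because $\t=y/x$. Hence $R_k$ is the complete intersection defined by the two equations. Also $R_k[1/x]=\C[[t,\t]][1/x]$, so $(x,t)$ is a quasi-ordinary projection. The equations of $R_k$ and $R_\infty$ agree modulo $t^k$, which gives the isomorphism in (i).

Subtracting from $z$ a cubic form in $x,y$ with coefficients in $\C[s]$, we obtain
\[
\f=x^3(2\t^5-2s\t^4-\t^7/b)\in R_k .
\]
Modulo $\t^{56}$, the $\C[[t]]$-module $R_k$ is generated by $\f$ and by the $x^ly^i$ with $l+i\le3$. The latter have distinct $\t$-orders $14l+15i\le45$. The $\t$-order of $\f$ is $46$ for finite $k$, and $47$ for $k=\infty$. So for finite $k$, no element of $R_k$ has $\t$-order $47$.

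If $t\psi\in R_k$ with $\psi\in\C[[t,\t]]$, then $\psi\in R_k$ by $S_2$. The semigroup of $R_k$ is therefore $\Lambda_k\times\N$, for a numerical semigroup $\Lambda_k$. We have $47\in\Lambda_\infty\setminus\Lambda_k$. An isomorphism preserves faces, and isomorphic numerical semigroups are equal. This proves (i).

For $k=1$, the valuation along $D$ is the order in $(t,\t)$. In degrees $<56$, the algebra $\mathcal G=\gr_DR_1\subset\C[t,\t]$ is spanned by the elements
\[
t^h\t^{14l+15i}\quad(l+i\le3),\qquad t^h\t^{46}(\t-t).
\]
In particular $\t\notin\mathcal G$ and $t\t^{46}\notin\mathcal G$.

Suppose that $\mathcal G$ is the algebra of an affine semigroup. Then it is spanned by monomials in two polynomial coordinates of its normalization $\C[t,\t]$. The line $\t=0$ over the non-normal locus is invariant under the torus. So, up to constants, these coordinates are $\t$ and $t+\rho(\t)$, and the derivation $(t+\rho)\,\partial/\partial t$ preserves $\mathcal G$. Applying it to $t$ shows that $\rho\in\mathcal G$, so $\rho$ has no linear term. Applying it to $\t^{46}(\t-t)$ and taking the part of degree $47$ gives $t\t^{46}\in\mathcal G$, a contradiction. $\Box$

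\end{document}
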